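\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ii}{\mathrm i}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathsf D}
\newcommand{\Rea}{\operatorname{Re}}

\begin{document}
\title{On the Dirac Faber-Krahn Problem in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dirac operator with MIT bag boundary condition on mean-convex domains of any dimension. Denoting its first positive eigenvalue with mass $m\geq0$ by $\lambda_1^+(\Omega;m)$, we prove the Faber-Krahn inequality up to a dimension-free factor:
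\[
\lambda_1^+(\Omega;m)-m\geq0.48\,\bigl(\lambda_1^+(B_{|\Omega|};m)-m\bigr).
\]
For the massless operator in $\R^3$ the factor is $0.74$. This follows from a lower bound for every Dirac eigenvalue by the corresponding Dirichlet eigenvalue, with a constant within two percent of the optimal one. We also prove that the Euclidean ball is the unique minimizer of $\lambda_1^+$ among spin manifolds with non-negative Ricci curvature and a given positive lower bound on the mean curvature, and we obtain the optimal lower bound in terms of the inradius. The proofs split the upper component of the spinor into a harmonic part and a part with zero trace. The sharp inequality at fixed volume in $\R^3$ is not proved.
\end{abstract}

\begingroup
\small
\tableofcontents
\endgroup

\section{Introduction and main results}\label{sec:intro}

Let $\Omega\subset\R^n$, $n\geq2$, be a bounded $C^\infty$ domain with outward unit normal $\nu$, and let $B=B_{|\Omega|}$ be a ball of the same volume. We write $H$ for the sum of the principal curvatures of $\partial\Omega$, so that $H=n-1$ on the unit sphere. The domain is \emph{mean-convex} if $H\geq0$. No condition is imposed on its topology.

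Fix anticommuting Hermitian matrices $\alpha_1,\dots,\alpha_n,\beta$ of size $2N$ whose squares equal the identity. A spinor is written $\psi=u+v$, where $\beta u=u$ and $\beta v=-v$. For $m\geq0$ and $\tau\in\R$, we consider
\begin{equation}\label{intro:operator}
D_{\Omega,m}=\DD+m\beta,\qquad \DD=-\ii\,\alpha\cdot\nabla,
\end{equation}
with the generalized MIT bag boundary condition
\begin{equation}\label{intro:bc}
v=\ii e^\tau(\alpha\cdot\nu)u\quad\text{on }\partial\Omega.
\end{equation}
The value $\tau=0$ gives the usual MIT bag, or infinite-mass, condition. The positive eigenvalues, repeated with multiplicity, are denoted by $\lambda_1^+(\Omega;m)\leq\lambda_2^+(\Omega;m)\leq\cdots$, with $\tau$ suppressed from the notation. The eigenvalues of the scalar Dirichlet Laplacian are $\Lambda_1(\Omega)<\Lambda_2(\Omega)\leq\cdots$.

\begin{theorem}[Comparison with the Dirichlet spectrum]\label{main:dirichlet}
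Let $\Omega\subset\R^n$ be mean-convex, $m\geq0$, $\tau\in\R$ and $j\geq1$. Then $\lambda=\lambda^+_{N(j-1)+1}(\Omega;m)$ satisfies
\begin{equation}\label{main:ineq}
\Lambda_j(\Omega)\leq(\lambda-m)\Bigl(\lambda+m+C_0e^{-\tau}\sqrt{\Lambda_j(\Omega)}\Bigr),
\qquad C_0:=\sqrt{8/\pi}=1.595\ldots
\end{equation}
In no dimension can $C_0$ be replaced by a constant smaller than $\pi/2=1.570\ldots$, even for convex domains.
\end{theorem}

\begin{corollary}[Faber-Krahn inequality up to a universal factor]\label{main:fk}
Let $\Omega\subset\R^n$ be mean-convex and $m\geq0$. Then
\begin{equation}\label{main:fkineq}
\lambda_1^+(\Omega;m)-m\geq c\,\bigl(\lambda_1^+(B;m)-m\bigr),
\end{equation}
where $c=0.23$ for all $\tau$, $c=0.48$ for $\tau=0$, and $c=0.74$ for $n=3$ and $m=\tau=0$. For $m>0$, the sharp inequality $\lambda_1^+(\Omega;m)>\lambda_1^+(B;m)$ holds whenever
\begin{equation}\label{main:threshold}
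\sqrt{\Lambda_1(\Omega)}-\sqrt{\Lambda_1(B)}>\sqrt{\frac2\pi}\,\frac{\Lambda_1(B)}{me^{\tau}}.
\end{equation}
\end{corollary}

Our second result is sharp. It holds on a compact connected spin manifold $M$ with smooth non-empty boundary, where the operator is defined as in Section~\ref{sec:operator}. Let $B_R\subset\R^n$ be the ball of radius $R$, and let $\rho$ be the inradius of $M$, i.e., the largest distance from a point to $\partial M$.

\begin{theorem}[Sharp geometric comparison]\label{main:sharp}
Suppose that $M$ has dimension $n$ and non-negative Ricci curvature. Let $m\geq0$ and $\tau\in\R$.
\begin{enumerate}
\item[i)] If $H\geq(n-1)/R$, then
\[
\lambda_1^+(M;m)\geq\lambda_1^+(B_R;m).
\]
Equality holds if and only if $M$ is isometric to $B_R$.
\item[ii)] If $H\geq0$, then $\lambda_1^+(M;m)\geq\sqrt{m^2+k_0^2}$, where $k_0\in(0,\pi/(2\rho))$ is the unique solution of
\begin{equation}\label{main:slab}
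k_0\tan(k_0\rho)=e^\tau\Bigl(m+\sqrt{m^2+k_0^2}\Bigr).
\end{equation}
In particular, $\lambda_1^+(M;0)\geq\pi/(4\rho)$ for $\tau=0$. The bound is optimal among convex Euclidean domains.
\end{enumerate}
\end{theorem}

For the Dirichlet Laplacian, the Faber-Krahn inequality $\Lambda_1(\Omega)\geq\Lambda_1(B)$ holds in every dimension. Its planar Dirac analogue was conjectured in \cite{ABLO}, after the non-sharp area bound of \cite{BFSV}. Ammari and Qiu \cite{AQ} recently proved it for simply connected domains. Their argument uses the stream function of the Dirac current and the degree of a sphere-valued map, and both tools are planar.

The bag model itself lives in $\R^3$. There, the optimality of the ball for every $\tau$ is a conjecture of Arrizabalaga, Mas, Sanz-Perela and Vega \cite{AMSV}, who confirm it for a fixed domain when $\tau$ is large. The analogous statement in the non-relativistic limit is proved in \cite{BFHS}. In these results the threshold depends on the domain in an unspecified way. Condition \eqref{main:threshold} makes it explicit for mean-convex domains. In the plane, lower bounds involving the Dirichlet eigenvalue, and the sharp inequality for thin convex domains, are obtained in \cite{Duran}.

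On manifolds, the Friedrich-type estimate of \cite{HMR} applies to mean-convex boundaries, but it gives no information when the scalar curvature vanishes. The closest predecessor of Theorem~\ref{main:sharp}\,i) is \cite{ECGH}, which gives Bessel-type Dirac bounds in terms of the minimal mean curvature. To our knowledge, those bounds are not attained by the ball. The scalar counterparts of Theorem~\ref{main:sharp} are due to Hersch \cite{Hersch} and Kasue \cite{Kasue84} for the Dirichlet problem, to Savo \cite{Savo} for the Robin problem, and to Raulot and Savo \cite{RS} for the biharmonic Steklov problem.

The difficulty, compared with these scalar problems, is that $\|\DD u\|$ does not control $\|\nabla u\|$: the operator $\DD$ has an infinite-dimensional kernel. We therefore split $u$ into its harmonic extension and a part with zero trace, and control the former by its boundary values alone. This splitting goes back to Fichera \cite{Fichera}, and Sperb \cite{Sperb} used it for the Robin problem. The estimate of harmonic functions by a superharmonic function of the boundary distance follows Payne \cite{Payne} and \cite{RS}. What we add is a heat-kernel bound for the Dirichlet coefficients of a harmonic function, which is uniform in the dimension, and a weighted recombination of the two parts, which is exact on the ball.

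These results fall short of the conjecture of \cite{AMSV}: we do not obtain $c=1$ in \eqref{main:fkineq}, and we do not treat general domains. The splitting alone cannot be expected to give $c=1$. As $\tau\to-\infty$ it leads to Fichera's quotient, which the ball does not optimize at fixed volume, already in the plane \cite{Kuttler}.

Section~\ref{sec:prelim} collects the preliminaries, and Section~\ref{sec:split} introduces the splitting. The heat-kernel estimate is proved in Section~\ref{sec:heat} and applied in Section~\ref{sec:dirichlet}. Section~\ref{sec:sharp} contains the sharp comparison and the examples showing optimality.

\section{Notation and preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(M)$, and $\|\cdot\|_\partial$ for the norm of $L^2(\partial M)$. The pointwise inner product is $\langle\cdot,\cdot\rangle$, and $d$ is the distance to the boundary. Everything in this section applies in particular to $M=\overline\Omega$.

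\subsection{The Dirac operator and its positive eigenvalues}\label{sec:operator}

On a spin manifold of even dimension, $\DD$ is the Dirac operator and $\beta$ is the chirality operator. In odd dimension we use two copies of the spinor bundle, on which the Dirac operator acts off-diagonally, and $\beta=\operatorname{diag}(I,-I)$. We denote by $-\ii\alpha\cdot\nu$ the symbol of $\DD$ in the direction $\nu$. In all cases $\beta$ is parallel and anticommutes with $\DD$, and
\begin{equation}\label{pre:lichnerowicz}
\DD^2=\nabla^*\nabla+\tfrac14\operatorname{Scal}.
\end{equation}
Throughout the paper the Ricci curvature is non-negative, so $\operatorname{Scal}\geq0$.

For $\tau=0$, condition \eqref{intro:bc} is a self-adjoint local elliptic boundary condition \cite{BB,HMR}. The realization of $\DD$ for general $\tau$ is obtained from that for $\tau=0$ by multiplying on both sides by $e^{\tau\beta/2}$. Hence $D_{M,m}$ is self-adjoint on the $H^1$ spinors satisfying \eqref{intro:bc}, it has compact resolvent, and its eigenspinors are smooth up to the boundary. Interior wave packets show that its spectrum is unbounded above.

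For $\psi=u+v$ in the domain, Green's formula and \eqref{intro:bc} give
\begin{equation}\label{pre:green}
(\DD v,u)=(v,\DD u)+e^\tau\|u\|_\partial^2.
\end{equation}
An eigenspinor with eigenvalue $\lambda$ satisfies $\DD u=(\lambda+m)v$ and $\DD v=(\lambda-m)u$, and therefore
\begin{equation}\label{pre:balance}
(\lambda-m)\|u\|^2=(\lambda+m)\|v\|^2+e^\tau\|u\|_\partial^2.
\end{equation}
If $0<\lambda\leq m$, this forces $v=0$, $\DD u=0$ and $u|_{\partial M}=0$. Then $u=0$ by \eqref{pre:lichnerowicz}. Thus every positive eigenvalue exceeds $m$, and the upper component of an associated eigenspinor is nonzero. We put
\begin{equation}\label{pre:ak}
a:=e^\tau(\lambda+m),\qquad k:=\sqrt{\lambda^2-m^2},\qquad\text{so that}\quad \frac{k^2}{a}=e^{-\tau}(\lambda-m).
\end{equation}
With the quadratic form
\[
Q_a(u):=\|\DD u\|^2+a\|u\|_\partial^2,
\]
identity \eqref{pre:balance} becomes $Q_a(u)=k^2\|u\|^2$. The next lemma extends this to sums of eigenspinors.

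\begin{lemma}\label{pre:span}
Let $\lambda=\lambda_\ell^+(M;m)$. There is an $\ell$-dimensional space of smooth upper components $u$ on which $Q_a(u)\leq k^2\|u\|^2$.
\end{lemma}
\begin{proof}
Let $\psi=u+v=\sum_{i\leq\ell}c_i\psi_i$, where the $\psi_i$ are orthonormal eigenspinors with eigenvalues $\lambda_i=\lambda_i^+(M;m)$. The lower component of $(D_{M,m}-\lambda)\psi$ is $\DD u-(\lambda+m)v$. By \eqref{pre:green},
\begin{align*}
\frac{Q_a(u)-k^2\|u\|^2}{\lambda+m}
&=\bigl((D_{M,m}-\lambda)\psi,\psi\bigr)+\frac{\|\DD u-(\lambda+m)v\|^2}{\lambda+m}\\
&\leq-\sum_{i\leq\ell}|c_i|^2\,\frac{(\lambda-\lambda_i)(\lambda_i+m)}{\lambda+m}\leq0.
\end{align*}
If $u=0$, the left side vanishes, so $c_i=0$ whenever $\lambda_i<\lambda$. Then $\psi$ lies in the eigenspace of $\lambda$ and has zero upper component, which gives $\psi=0$. Hence $\psi\mapsto u$ is injective.
\end{proof}

\subsection{The distance to the boundary}

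Suppose that $H\geq h\geq0$, and set
\[
\theta(t):=\frac{h}{1-ht/(n-1)}.
\]
Let $J(x,t)$ be the Jacobian of the inward normal exponential map, and let $c(x)$ be the cut distance of $x\in\partial M$. The Riccati comparison gives $-\partial_tJ/J\geq\theta(t)$ for $t<c(x)$. If $h>0$, then $\rho\leq(n-1)/h$, and equality forces $M$ to be isometric to a Euclidean ball of that radius \cite{Kasue83}.

\begin{lemma}\label{pre:distance}
Let $F\in C^2([0,\rho])$ satisfy $F'\geq0$, and suppose that $\theta F'$ is bounded. For every non-negative Lipschitz function $\varphi$ on $M$,
\begin{equation}\label{pre:weak}
\int_M(-F''+\theta F')(d)\,\varphi\leq\int_M\nabla F(d)\cdot\nabla\varphi+F'(0)\int_{\partial M}\varphi.
\end{equation}
\end{lemma}
\begin{proof}
Integrate by parts along the normal geodesic starting at $x$. The term at $t=c(x)$ is non-negative, so
\[
\int_0^{c(x)}F'\,\partial_t\varphi\,J\,dt\geq-F'(0)\varphi(x)+\int_0^{c(x)}(-F''+\theta F')\varphi\,J\,dt.
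\]
Now integrate over $\partial M$, using that the cut locus has measure zero.
\end{proof}

\section{The harmonic splitting}\label{sec:split}

In this section we bound $Q_a$ from below by a form that contains no derivative of the boundary values. Given a smooth upper component $u$, write
\begin{equation}\label{split:def}
u=w+g,\qquad \DD^2g=0\ \text{ in }M,\qquad w=0\ \text{ on }\partial M.
\end{equation}
By \eqref{pre:lichnerowicz}, the Dirichlet problem for $g$ has a unique smooth solution. On a Euclidean domain, $g$ is the componentwise harmonic extension of the trace of $u$.

\begin{lemma}\label{split:lemma}
The splitting \eqref{split:def} satisfies
\begin{equation}\label{split:ineq}
Q_a(u)\geq\|\nabla w\|^2+a\|g\|_\partial^2,\qquad \Delta|g|^2\geq2|\nabla g|^2.
\end{equation}
\end{lemma}
\begin{proof}
Since $w$ has zero trace, $(\DD w,\DD g)=(w,\DD^2g)=0$. Hence
\[
\|\DD u\|^2\geq\|\DD w\|^2=(w,\DD^2w)\geq\|\nabla w\|^2.
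\]
This proves the first inequality, because $u=g$ on the boundary. For the second, \eqref{pre:lichnerowicz} gives $\Delta|g|^2=2|\nabla g|^2+\frac12\operatorname{Scal}|g|^2$.
\end{proof}

\section{A heat-kernel estimate for harmonic functions}\label{sec:heat}

From now until the end of Section~\ref{sec:dirichlet}, $\Omega\subset\R^n$ is mean-convex. Let $(\phi_i)$ be a real orthonormal basis of Dirichlet eigenfunctions, and write $f_i:=\int_\Omega f\phi_i$ for a scalar or vector-valued function $f$. The following proposition is the main ingredient of Theorem~\ref{main:dirichlet}.

\begin{proposition}\label{heat:main}
Let $g\in C^\infty(\overline\Omega;\C^N)$ be harmonic. For every $t>0$,
\begin{equation}\label{heat:bound}
\sum_{i\geq1}\Lambda_ie^{-\Lambda_it}|g_i|^2\leq\frac{\|g\|_\partial^2}{\sqrt{\pi t}}.
\end{equation}
\end{proposition}

\subsection{The boundary heat flux}

Let $P_t$ be the Dirichlet heat semigroup, and define
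\[
K_tf:=-\partial_\nu P_tf\quad\text{on }\partial\Omega.
\]
The operator $K_t$ has a smooth kernel $K_t(x,y)\geq0$ on $\partial\Omega\times\Omega$, because $P_t$ preserves positivity and $P_tf$ vanishes on the boundary.

\begin{lemma}\label{heat:flux}
For every $t>0$, we have $K_t1\leq(\pi t)^{-1/2}$ on $\partial\Omega$.
\end{lemma}
\begin{proof}
The function $E(t,r):=\operatorname{erf}\bigl(r/(2\sqrt t)\bigr)$ satisfies $\partial_tE=\partial_r^2E$, $\partial_rE\geq0$ and $E(t,0)=0$. Apply Lemma~\ref{pre:distance} with $h=0$ and $F=E(t,\cdot)$. For every Lipschitz $\varphi\geq0$ with zero trace, it gives
\[
\int_\Omega\bigl(\partial_tE(t,d)\,\varphi+\nabla E(t,d)\cdot\nabla\varphi\bigr)\geq0.
\]
Take $\varphi=(P_t1-E(t,d))_+$ and subtract this inequality from the weak form of the heat equation for $P_t1$. We obtain
\[
\tfrac12\tfrac{d}{dt}\|\varphi\|^2\leq-\|\nabla\varphi\|^2\leq0.
\]
Since $\varphi\to0$ in $L^2$ as $t\to0^+$, it follows that $P_t1\leq E(t,d)$. Both functions vanish on $\partial\Omega$. Comparing their normal derivatives gives $K_t1\leq\partial_rE(t,0)=(\pi t)^{-1/2}$.
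\end{proof}

\subsection{Proof of Proposition \ref{heat:main}}

For a smooth harmonic function $G$ and $f\in L^2(\Omega)$, Green's formula yields
\begin{equation}\label{heat:green}
\int_{\partial\Omega}G\,K_tf=-\int_\Omega G\,\Delta P_tf=\sum_i\Lambda_ie^{-\Lambda_it}G_if_i.
\end{equation}
Applying this to the components of $g$, we find
\begin{align*}
\sum_i\Lambda_ie^{-\Lambda_it}|g_i|^2
&=\int_{\partial\Omega}\int_\Omega K_t(x,y)\Rea\langle g(x),g(y)\rangle\,dy\,dS(x)\\
&\leq\frac12\int_{\partial\Omega}|g|^2K_t1+\frac12\int_{\partial\Omega}K_t(|g|^2).
\end{align*}
Let $G$ be the harmonic function with boundary values $|g|^2$. Since $|g|^2$ is subharmonic, $|g|^2\leq G$ in $\Omega$. The right side of \eqref{heat:green} is symmetric in $G$ and $f$, and the constant function is harmonic. Consequently,
\[
\int_{\partial\Omega}K_t(|g|^2)\leq\int_{\partial\Omega}K_tG=\int_{\partial\Omega}G\,K_t1=\int_{\partial\Omega}|g|^2K_t1.
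\]
Lemma~\ref{heat:flux} now gives \eqref{heat:bound}. \qed

\section{Comparison of eigenvalues: proof of Theorem \ref{main:dirichlet} and Corollary \ref{main:fk}}\label{sec:dirichlet}

We combine the heat-kernel estimate at short times with the Dirichlet spectral gap at long times. The last assertion of Theorem~\ref{main:dirichlet} is proved in Section~\ref{sec:optimality}.

\subsection{Proof of \eqref{main:ineq}}

Let $\lambda=\lambda^+_{N(j-1)+1}(\Omega;m)$, and define $a$ and $k$ by \eqref{pre:ak}. If $k^2\geq\Lambda_j$, there is nothing to prove. We therefore assume that $z:=k^2/\Lambda_j<1$.

The conditions $u_i=0$ for $i<j$ are $N(j-1)$ linear constraints. By Lemma~\ref{pre:span}, some $u\neq0$ satisfies them together with $Q_a(u)\leq k^2\|u\|^2$. Splitting $u=w+g$ and using Lemma~\ref{split:lemma}, we get
\begin{equation}\label{dir:start}
a\|g\|_\partial^2\leq\sum_{i\geq j}\bigl(k^2|w_i+g_i|^2-\Lambda_i|w_i|^2\bigr).
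\end{equation}
Here $g\neq0$. Otherwise $u=w$, and the right side would be negative. Maximizing each term over $w_i$ gives
\begin{equation}\label{dir:laplace}
a\|g\|_\partial^2\leq k^2\sum_{i\geq j}\frac{\Lambda_i|g_i|^2}{\Lambda_i-k^2}
=k^2\int_0^\infty e^{k^2t}\,\Theta(t)\,dt,
\end{equation}
where $\Theta(t):=\sum_{i\geq j}\Lambda_ie^{-\Lambda_it}|g_i|^2$.

Set $t_0:=1/(2\Lambda_j)$. On $(0,t_0]$ we use Proposition~\ref{heat:main} and $e^{k^2t}\leq e^{z/2}$. For $t\geq t_0$ we use $\Theta(t)\leq e^{-\Lambda_j(t-t_0)}\Theta(t_0)$. This gives
\begin{align*}
\int_0^\infty e^{k^2t}\,\Theta(t)\,dt
&\leq e^{z/2}\left(2\sqrt{\frac{t_0}{\pi}}+\frac{1}{\sqrt{\pi t_0}\,(\Lambda_j-k^2)}\right)\|g\|_\partial^2\\
&=\sqrt{\frac{2}{\pi\Lambda_j}}\;\frac{(2-z)e^{z/2}}{1-z}\,\|g\|_\partial^2.
\end{align*}
Since $(2-z)e^{z/2}\leq2$, substitution into \eqref{dir:laplace} yields
\[
\Lambda_j-k^2\leq C_0\,\frac{k^2}{a}\sqrt{\Lambda_j}.
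\]
By \eqref{pre:ak}, this is \eqref{main:ineq}. \qed

\subsection{The radial eigenspinor of the ball}\label{sec:ball}

Let $\mathcal J(r):=r^{1-n/2}J_{n/2-1}(r)$, and let $j_*$ be its first positive zero, so that $\Lambda_1(B_R)=j_*^2/R^2$. On $(0,j_*)$ the function $\mathcal J$ is positive and strictly decreasing, and $-\mathcal J'/\mathcal J=J_{n/2}/J_{n/2-1}$ increases from zero to infinity. Hence there is a unique $\lambda_0>m$ such that $k_0:=\sqrt{\lambda_0^2-m^2}$ satisfies $k_0R<j_*$ and
\begin{equation}\label{ball:root}
\frac{J_{n/2}(k_0R)}{J_{n/2-1}(k_0R)}=e^\tau\sqrt{\frac{\lambda_0+m}{\lambda_0-m}}.
\end{equation}
For a constant spinor $\xi\neq0$ with $\beta\xi=\xi$, put
\[
u=\mathcal J(k_0|x|)\xi,\qquad v=\frac{\DD u}{\lambda_0+m}.
\]
Equation \eqref{ball:root} is exactly the boundary condition \eqref{intro:bc} for this spinor. Thus $\lambda_0$ is an eigenvalue of $B_R$, and $\lambda_1^+(B_R;m)\leq\lambda_0$. Section~\ref{sec:sharp} will show that they are equal.

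Write $a_0:=e^\tau(\lambda_0+m)$. Integrating the Helmholtz equation for the decreasing function $\mathcal J(k_0|x|)$ over $B_R$ gives $k_0^2|B_R|\leq a_0|\partial B_R|$. Cheeger's inequality gives $n/R\leq2\sqrt{\Lambda_1(B_R)}$. In summary,
\begin{equation}\label{ball:bounds}
\lambda_0^2-m^2<\Lambda_1(B_R),\qquad e^{-\tau}(\lambda_0-m)\leq2\sqrt{\Lambda_1(B_R)}.
\end{equation}

\subsection{Proof of Corollary \ref{main:fk}}

Let $\lambda=\lambda_1^+(\Omega;m)$, $\lambda_B=\lambda_1^+(B;m)$ and $x=\sqrt{\Lambda_1(B)}$. We may assume that $\lambda-m=t(\lambda_B-m)$ with $0<t\leq1$. Divide \eqref{main:ineq} by $\Lambda_1(\Omega)$ and apply the classical inequality $\Lambda_1(\Omega)\geq x^2$. This gives
\begin{equation}\label{cor:basic}
1\leq\frac{\lambda^2-m^2}{x^2}+C_0\,\frac{e^{-\tau}(\lambda-m)}{x}.
\end{equation}
By \eqref{ball:bounds}, the right side is at most $t(1+2C_0)$. Hence $t>0.23$.

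Now let $\tau=0$, and put $r:=(\sqrt{m^2+x^2}-m)/x\in(0,1]$. Then $\lambda-m\leq trx$ by \eqref{ball:bounds}, and $r^2x^2+2mrx=x^2$. Thus \eqref{cor:basic} implies
\[
1\leq t-t(1-t)r^2+C_0tr.
\]
First, this gives $t\geq1/(1+C_0)$, so that $C_0\geq2(1-t)$. The right side is therefore increasing in $r\in[0,1]$, and we conclude that $1\leq t^2+C_0t$. Hence
\[
t\geq c_0:=\sqrt{1+2/\pi}-\sqrt{2/\pi}=0.4814\ldots
\]

If $m=\tau=0$, then \eqref{cor:basic} gives $\lambda\geq c_0x$ directly. For $n=3$ and a ball $B$ of radius $R$, we have $x=\pi/R$, while \eqref{ball:root} gives $\lambda_0R<2.043$. Since $c_0\pi/2.043>0.74$, the third value of $c$ follows.

Finally, suppose that $m>0$ and $\lambda\leq\lambda_B$. Then $\lambda^2-m^2\leq x^2$ and $\lambda-m\leq x^2/(2m)$. With $y=\sqrt{\Lambda_1(\Omega)}\geq x$, inequality \eqref{main:ineq} yields
\[
y(y-x)\leq y^2-x^2\leq\frac{C_0\,x^2}{2me^\tau}\,y.
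\]
This is incompatible with \eqref{main:threshold}. \qed

\section{Proof of Theorem \ref{main:sharp}}\label{sec:sharp}

On the ball, the upper component of the radial eigenspinor is $f(d)g$, where $g$ is constant and $f=1$ on the boundary. Its two parts in \eqref{split:def} are thus in the ratio $f-1$ to $1$. We estimate the two parts separately on a general manifold and recombine them with the weights dictated by this ratio.

\subsection{The comparison profiles}

In case i), take $h=(n-1)/R$, let $\lambda_0$ and $k_0$ be as in Section~\ref{sec:ball}, and set
\[
f(t):=\frac{\mathcal J(k_0(R-t))}{\mathcal J(k_0R)}.
\]
In case ii), take $h=0$. Equation \eqref{main:slab} has a unique solution, since after division by $k_0$ its left side increases from zero to infinity and its right side is positive and non-increasing. Set $\lambda_0:=\sqrt{m^2+k_0^2}$ and
\[
f(t):=\frac{\cos(k_0(\rho-t))}{\cos(k_0\rho)}.
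\]
In both cases, with $a_0:=e^\tau(\lambda_0+m)$,
\begin{equation}\label{sharp:ode}
-f''+\theta f'=k_0^2f,\qquad f(0)=1,\qquad f'(0)=a_0,\qquad f'>0\ \text{ on }[0,\rho).
\end{equation}
In the rest of this section, $f$ and $F:=f-1$ are evaluated at $d$. Note that $F$ is positive in the interior and comparable to $d$ near the boundary.

\begin{proposition}\label{sharp:form}
Every smooth upper component $u=w+g$ satisfies
\begin{equation}\label{sharp:remainder}
Q_{a_0}(u)\geq k_0^2\|u\|^2+2\int_MF|\nabla g|^2+k_0^2\int_M\frac{|w-Fg|^2}{F}.
\end{equation}
\end{proposition}
\begin{proof}
Apply Lemma~\ref{pre:distance} with $\varphi=|g|^2$. Since $F$ vanishes on the boundary, \eqref{sharp:ode} and \eqref{split:ineq} give
\begin{equation}\label{sharp:g}
k_0^2\int_Mf|g|^2\leq a_0\|g\|_\partial^2-\int_MF\,\Delta|g|^2\leq a_0\|g\|_\partial^2-2\int_MF|\nabla g|^2.
\end{equation}
Next, take $\varphi=|w|^2/F$, which is Lipschitz and has zero trace. Pointwise,
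\[
\nabla F\cdot\nabla\varphi=|\nabla w|^2-\Bigl|\nabla w-\frac{\nabla F}{F}\otimes w\Bigr|^2\leq|\nabla w|^2.
\]
Hence the same lemma gives
\begin{equation}\label{sharp:w}
k_0^2\int_M\frac fF|w|^2\leq\|\nabla w\|^2.
\end{equation}
Since $f=F+1$, we also have the identity
\[
\frac fF|w|^2+f|g|^2=|w+g|^2+\frac{|w-Fg|^2}{F}.
\]
Add \eqref{sharp:g} and \eqref{sharp:w}, and apply Lemma~\ref{split:lemma}.
\end{proof}

\subsection{The lower bound and its equality case}

Let $u$ be the upper component of an eigenspinor with eigenvalue $\lambda=\lambda_1^+(M;m)$. Suppose that $\lambda\leq\lambda_0$. Then $a\leq a_0$, and Proposition~\ref{sharp:form} gives
\begin{equation}\label{sharp:chain}
k^2\|u\|^2=Q_a(u)\geq\frac a{a_0}\,Q_{a_0}(u)\geq\frac a{a_0}\,k_0^2\|u\|^2.
\end{equation}
By \eqref{pre:ak}, this says that $\lambda-m\geq\lambda_0-m$. Hence $\lambda\geq\lambda_0$ in all cases. Taking $M=B_R$ in case i) shows that $\lambda_0=\lambda_1^+(B_R;m)$. Both inequalities of Theorem~\ref{main:sharp} are proved.

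Suppose that equality holds in i). Then \eqref{sharp:chain} consists of equalities, and both remainders in \eqref{sharp:remainder} vanish. Thus $g$ is parallel and $u=f(d)g$. In particular $g\neq0$, and $f(d)=\langle u,g\rangle/|g|^2$ is a smooth function.

This function is maximal at a point $x_0$ with $d(x_0)=\rho$, so its gradient vanishes there. Differentiating along a shortest geodesic from $\partial M$ to $x_0$ gives $f'(\rho)=0$. Since $f'>0$ on $[0,R)$, we obtain $\rho=R$. By the rigidity statement recalled before Lemma~\ref{pre:distance}, $M$ is isometric to $B_R$.

\subsection{Optimality of the constants}\label{sec:optimality}

It remains to prove the last assertions of Theorem~\ref{main:sharp}\,ii) and Theorem~\ref{main:dirichlet}. Write $x=(x',x_n)$, and choose bounded smooth convex domains $\Omega_L$ such that
\[
\{|x'|<L,\ |x_n|<\rho\}\subset\Omega_L\subset\{|x_n|<\rho\}.
\]
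For $L>\rho$ their inradius is $\rho$, and $\Lambda_1(\Omega_L)\geq\pi^2/(4\rho^2)$.

Let $k_0$ solve \eqref{main:slab}, and let $\lambda_0=\sqrt{m^2+k_0^2}$. For a constant $\xi\neq0$ with $\beta\xi=\xi$, the spinor
\[
\psi_0=\cos(k_0x_n)\,\xi+\frac{\ii k_0}{\lambda_0+m}\sin(k_0x_n)\,\alpha_n\xi
\]
solves $(\DD+m\beta)\psi_0=\lambda_0\psi_0$ and satisfies \eqref{intro:bc} on $\{x_n=\pm\rho\}$. Fix a nonzero smooth cutoff $\chi$ supported in the open unit ball of $\R^{n-1}$. Then $\psi_L=\chi(x'/L)\psi_0$ belongs to the domain of $D_{\Omega_L,m}$, and
\[
\|(D_{\Omega_L,m}-\lambda_0)\psi_L\|=O(L^{-1})\|\psi_L\|.
\]
Together with the lower bound already proved, this shows that $\lambda_1^+(\Omega_L;m)\to\lambda_0$ as $L\to\infty$. Hence Theorem~\ref{main:sharp}\,ii) is optimal.

Finally, suppose that \eqref{main:ineq} holds with a constant $C\geq0$ in place of $C_0$. Apply it to $\Omega_L$ with $j=1$, divide by $\Lambda_1(\Omega_L)$, and let $L\to\infty$. Since $e^{-\tau}(\lambda_0-m)=k_0\cot(k_0\rho)$, we obtain
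\[
1\leq\Bigl(\frac{2k_0\rho}{\pi}\Bigr)^2+\frac{2C}{\pi}\,k_0\rho\cot(k_0\rho).
\]
As $\tau\to-\infty$, we have $k_0\to0$, and the right side tends to $2C/\pi$. Therefore $C\geq\pi/2$. \qed

\end{document}
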